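\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\h}{\mathscr H}
\newcommand{\T}{\mathcal T}
\newcommand{\id}{\mathfrak I}
\newcommand{\PP}{\mathcal P}
\newcommand{\No}{\mathcal N_1}
\newcommand{\Nt}{\mathcal N_2}
\newcommand{\Nb}{\bar N}
\newcommand{\SL}{\Sigma_\lambda}
\newcommand{\Sh}{\hat\Sigma}
\newcommand{\SLh}{\hat\Sigma_\lambda}
\newcommand{\stat}{\hat\eta_\lambda}
\newcommand{\qh}{\hat q_{1-\alpha_0}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
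\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Optimality of Spectral Regularized Kernel Two-Sample Tests\\ Without Operator Concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral regularized kernel two-sample test of Hagrass, Sriperumbudur and Li attains the minimax separation boundary in Hellinger distance. Existing proofs compare the empirical and population covariance operators in operator norm, by way of a noncommutative Bernstein inequality. We give a short, self-contained proof that uses no operator concentration inequality. First, we bound the noise of the statistic by following one trace under rank-one updates of the sample covariance. Second, we bound the signal by evaluating the sample covariance at one fixed function. Third, we control the Monte Carlo permutation threshold without comparing it to the exact one. The main tools are the Sherman--Morrison formula and the inequalities of Cauchy--Schwarz, Jensen and Markov. The argument covers the Oracle and permutation tests, with or without uniformly bounded eigenfunctions. It also removes a logarithm from the condition on the regularization parameter, and its power guarantee holds for any number of permutations.
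\end{abstract}

\section{Introduction}
Let $X_1,\dots,X_N\sim P$ and $Y_1,\dots,Y_M\sim Q$ be independent observations on a space $\X$, from which we wish to decide between $H_0:P=Q$ and $H_1:P\neq Q$. The maximum mean discrepancy (MMD) test \citep{Gretton} does so by estimating $\norm{\mu_P-\mu_Q}^2$, where $\mu_P$ and $\mu_Q$ are the mean elements of $P$ and $Q$ in a reproducing kernel Hilbert space. In the minimax framework \citep{Ingster}, a level-$\alpha$ test is judged by its \emph{separation boundary}, the smallest squared distance between $P$ and $Q$ at which it has power $1-\delta$ throughout a smoothness class.

\citet{HSL}, henceforth HSL, showed that the MMD test is suboptimal for separation in Hellinger distance. They repaired it by whitening $\mu_P-\mu_Q$ with a regularized inverse of $\Sh$, an estimate of the covariance operator $\Sigma$ of $(P+Q)/2$. Their main result gives the separation boundary of the new test. It is Theorem 4.3 of HSL for an Oracle threshold and Theorem 4.7 for a permutation threshold. For smoothness $\theta\ge\frac12$ and eigenvalues of order $i^{-\beta}$, it yields the minimax rate $(N+M)^{-4\theta\beta/(4\theta\beta+1)}$.

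The difficulty is that the whitening operator is random. HSL work on the event
\begin{equation}\label{eq:twosided}
\tfrac12(\Sigma+\lambda I)\preceq\Sh+\lambda I\preceq\tfrac32(\Sigma+\lambda I),
\end{equation}
whose probability is bounded with a Bernstein inequality for operator-valued $U$-statistics \citep{SS}. They also import a permutation inequality from \citet{KBW} and the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality. The simplest proof we know is that of \citet[Section 3]{HS}. It shortens the variance calculation by dominating the covariances of $P$ and $Q$ by a multiple of $\Sigma$, and it drops the qualification assumption on the regularizer. We adopt both simplifications. That proof still rests on a two-sided comparison like \eqref{eq:twosided}, and on the DKW inequality for Monte Carlo thresholds. \citet{LY} analyze a related test under $L^2$ separation, again through a Bernstein inequality for the empirical covariance operator.

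\subsection*{Contributions}
Given $\Sh$, the power is governed by two numbers, a noise level and a signal. Each can be bounded directly, without \eqref{eq:twosided}.

\smallskip\noindent
\emph{(i)} The squared noise level is at most a constant times $\Tr[(\Sigma(\Sh+\lambda I)^{-1})^2]$. When observations are added to $\Sh$ one pair at a time, the Sherman--Morrison formula gives the exact decrease of this trace. Taking expectations leaves a scalar inequality that telescopes (Lemma~\ref{lem:noise}). This is the main new step.

\smallskip\noindent
\emph{(ii)} By Cauchy--Schwarz, a lower bound on the signal needs only an upper bound on the sample variance of a single deterministic function (Lemma~\ref{lem:signal}).

\smallskip\noindent
\emph{(iii)} Markov's inequality bounds the Monte Carlo threshold for any number of permutations (Lemma~\ref{lem:perm}), so the DKW inequality is not needed.

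\smallskip\noindent
\emph{(iv)} The resulting Theorems~\ref{thm:oracle} and \ref{thm:perm} contain Theorems 4.3 and 4.7 of HSL, including the dependence on $\alpha$ and $\delta$ (Remark~\ref{rem:compare}). For a general bounded kernel they allow $\lambda\gtrsim1/(N+M)$ in place of $\lambda\gtrsim\log(N+M)/(N+M)$. We also prove the level guarantees and the lower bound, so that minimax optimality is established in full.

\smallskip
Several ideas are borrowed. Following a resolvent trace under rank-one updates comes from \citet{BSS} and \citet{SV}. The closest result to Lemma~\ref{lem:noise} is due to \citet{MR}, who avoid matrix concentration in ridge regression by combining Sherman--Morrison with exchangeability. They bound the trace of the first power of $\Sigma(\Sh+\lambda I)^{-1}$, and their bound has the right order when $\lambda$ is at least the inverse sample size. We need the second power and, for bounded eigenfunctions, much smaller $\lambda$. The pairing and sign-flip device in Lemma~\ref{lem:perm} is that of \citet[Section 6.1]{KBW}, and the comparison of signs with Gaussians is classical. The lower bound is the construction of \citet{Ingster} used by HSL, with a blockwise prior.

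\section{Definitions \& Notation}
Throughout, $\X$ is second countable and $\h$ is the reproducing kernel Hilbert space of a continuous kernel $K$ with $\sup_xK(x,x)\le\kappa$. We write $K_x=K(\cdot,x)$ and $\mu_P=\int K_x\,dP(x)$. Norms and inner products without a subscript are those of $\h$. The Hilbert--Schmidt norm is $\norm{\cdot}_\HS$, the order on self-adjoint operators is $\preceq$, and $\Nb=N+M$.

Put $R=(P+Q)/2$ and $u=dP/dR-1$. Separation is measured by
\[
\underline\rho^2(P,Q)=\norm{u}^2_{L^2(R)}=\frac12\int\frac{(dP-dQ)^2}{d(P+Q)}\le1,
\]
which is within a factor of two of the squared Hellinger distance. Let $\id:\h\to L^2(R)$ map $f$ to $f-\E_Rf$, and set $\T=\id\id^*$ and $\Sigma=\id^*\id$. Then
\[
\Sigma=\int(K_x-\mu_R)\otimes(K_x-\mu_R)\,dR(x),\qquad v:=\mu_P-\mu_Q=2\id^*u .
\]
We assume $\Sigma\ne0$. The operators $\T$ and $\Sigma$ have the same positive eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Let $\tilde\phi_i$ be corresponding orthonormal eigenfunctions of $\T$, and let $\phi_i=\id^*\tilde\phi_i/\lambda_i$. Then $\tilde\phi_i=\phi_i-\E_R\phi_i$, and the $\sqrt{\lambda_i}\phi_i$ form an orthonormal eigenbasis of $\Sigma$ on $(\ker\Sigma)^\perp$. Set $C_\phi=\sup_i\norm{\phi_i}_\infty$, which may be infinite. For $\lambda>0$, define
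\[
\SL=\Sigma+\lambda I,\qquad \No=\sum_i\frac{\lambda_i}{\lambda_i+\lambda},\qquad
\Nt^2=\sum_i\Big(\frac{\lambda_i}{\lambda_i+\lambda}\Big)^2\le\No .
\]
For $\theta,\varrho,\Delta>0$, the class of alternatives is
\[
\PP=\big\{(P,Q):\ u\in\operatorname{Ran}(\T^\theta),\ \norm{\T^{-\theta}u}_{L^2(R)}\le\varrho,\ \underline\rho^2(P,Q)\ge\Delta\big\}.
\]

\section{Minimax separation}
The benchmark is the following lower bound. It is Theorem 3.2 of HSL, expressed through the eigenvalues themselves.

\begin{theorem}[Minimax separation boundary]\label{thm:lower}
Fix $R$ with infinitely many positive eigenvalues, an integer $k\ge1$, and $0<\delta<1-\alpha$. Suppose
\[
\Delta\le\varrho^2\lambda_{k^2}^{2\theta},\qquad
\Delta\le\max\Big\{\frac{\lambda_{k^2}}{4\kappa},\frac1{4C_\phi^2k}\Big\},\qquad
\Delta\le\frac{(1-\alpha-\delta)^2k}{2\Nb}.
\]
Then every level-$\alpha$ test has Type-II error greater than $\delta$ at some $(P,Q)\in\PP$ with $P+Q=2R$.
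\end{theorem}

\section{Spectral regularized MMD test}
\subsection{Test statistic}
We recall the construction of HSL. Reserve $s\ge2$ observations from each sample, leaving $n=N-s$ and $m=M-s$. Let $Z_i$ be the $i$th reserved $X$ or the $i$th reserved $Y$, according to a fair coin. Then $Z=(Z_i)_{i=1}^s$ is an i.i.d.\ sample from $R$, independent of the remaining data. Its sample covariance operator $\Sh$ is determined by
\begin{equation}\label{eq:cov}
\inner{\Sh f}{f}=\frac1{2s(s-1)}\sum_{i\ne j}\big(f(Z_i)-f(Z_j)\big)^2=\frac1{s-1}\min_{c\in\mathbb R}\sum_{i=1}^s\big(f(Z_i)-c\big)^2 .
\end{equation}
Write $\SLh=\Sh+\lambda I$. For a spectral regularizer $g_\lambda$, put $G=g_\lambda(\Sh)$ and $\psi(x)=G^{1/2}(K_x-\mu_R)$. The statistic, in which $\mu_R$ cancels, is
\[
\stat=\frac1{n(n-1)m(m-1)}\sum_{i\ne j\le n}\ \sum_{i'\ne j'\le m}\big\langle\psi(X_i)-\psi(Y_{i'}),\,\psi(X_j)-\psi(Y_{j'})\big\rangle .
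\]
Two assumptions are in force from now on.
\begin{itemize}
\item[$(A)$] $0<c_g\le(x+\lambda)g_\lambda(x)\le C_g$ on the spectrum of $\Sh$, that is, $c_g\SLh^{-1}\preceq G\preceq C_g\SLh^{-1}$.
\item[$(B)$] $2\le m\le n\le Dm$.
\end{itemize}
Assumption $(A)$ is what HSL draw from their $(A_1)$, $(A_2)$ and $(A_4)$, with $c_g=C_4$ and $C_g=C_1+C_2$. For $0<\delta\le1$, we say that $(S_\delta)$ holds if at least one of the following does:
\[
\text{(a)}\ \ s\lambda\ge18\kappa\log\frac e\delta;\qquad\qquad
\text{(b)}\ \ s\ge120\,C_\phi^2\,\No\log\frac{\max\{12,24\No\}}{\delta}.
\]

\subsection{Oracle test}
The Oracle test rejects when $\stat$ reaches the threshold of HSL,
\[
\gamma=\frac{6\sqrt2\,C_g\Nt}{\sqrt\alpha}\Big(\frac1n+\frac1m\Big).
\]

\begin{theorem}[Critical region--Oracle]\label{thm:oraclelevel}
Let $0<\alpha\le1$. If $s\lambda\ge18\kappa$, or if $(S_\alpha)$ holds, then $\Prob_{H_0}\{\stat\ge\gamma\}\le\alpha$.
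\end{theorem}

Both power theorems use the following condition, for some $d\ge1$ and with different values of $J$. We have not optimized the numerical constant.
\begin{equation}\label{eq:sep}
\lambda\le d\Big(\frac{\Delta}{2\varrho^2}\Big)^{\frac1{2\theta}}\qquad\text{and}\qquad
\Delta\ge6000\,\frac{dDC_g}{c_g}\cdot\frac{J\Nt}{m}.
\end{equation}

\begin{theorem}[Separation boundary--Oracle]\label{thm:oracle}
Let $(P,Q)\in\PP$. If $(S_\delta)$ holds and \eqref{eq:sep} holds with $J=\delta^{-1}+\alpha^{-1/2}$, then $\Prob\{\stat>\gamma\}\ge1-\delta$.
\end{theorem}

\subsection{Permutation test}
Pool the unreserved observations as $(U_1,\dots,U_{n+m})=(X_1,\dots,X_n,Y_1,\dots,Y_m)$. For a permutation $\pi$, let $\stat^\pi$ be the statistic computed from $(U_{\pi(i)})_i$ with $Z$ unchanged. Draw $B$ independent uniform permutations $\pi_1,\dots,\pi_B$, and for $0<\alpha_0<1$ put
\[
\qh=\inf\Big\{q:\ \frac1B\sum_{i=1}^B\one\{\stat^{\pi_i}\le q\}\ge1-\alpha_0\Big\}.
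\]

\begin{theorem}[Critical region--permutation]\label{thm:permlevel}
We have $\Prob_{H_0}\{\stat>\qh\}\le\alpha_0+1/(B+1)$. In particular, for $\alpha_0=w\alpha$ with $0<w<1$, the test has level $\alpha$ once $B+1\ge1/((1-w)\alpha)$.
\end{theorem}

\begin{theorem}[Separation boundary--permutation]\label{thm:perm}
Let $(P,Q)\in\PP$. If $(S_\delta)$ holds and \eqref{eq:sep} holds with $J=\delta^{-1}+\delta^{-1/2}\log(8/\alpha_0)$, then for every $B\ge1$,
\[
\Prob\{\stat>\qh\}\ge1-\delta .
\]
\end{theorem}

\begin{remark}\label{rem:compare}
(i) Theorems~\ref{thm:oracle} and \ref{thm:perm} imply both parts of Theorems 4.3 and 4.7 of HSL. There $s\asymp m\asymp n\asymp\Nb$, $\alpha_0=w\alpha$, and $\lambda=d_\theta\Delta^{1/(2\tilde\theta)}\le\lambda_1$ with $\tilde\theta\le\theta$. Since $\Delta\le1$, the first half of \eqref{eq:sep} holds with $d=\max\{1,d_\theta(2\varrho^2)^{1/(2\theta)}\}$.

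HSL also assume $\Delta\gtrsim J'\Nt/\Nb$, where $J'=\delta^{-1}+\alpha^{-1/2}$ for the Oracle test and $J'=\delta^{-1}\log(1/\tilde\alpha)$, with $\tilde\alpha<\alpha_0$, for the permutation test. As $J\lesssim J'$, this gives the second half of \eqref{eq:sep}. The constant in $J\lesssim J'$ is absolute on the range $\tilde\alpha\le e^{-1}$ required by their Lemma A.15, and depends only on $\tilde\alpha$ otherwise.

Next, $\lambda\le\lambda_1$ gives $\Nt\ge\frac12$, so the same assumption forces $1/\delta\lesssim\Nb$. Their hypothesis $\Delta\ge c_\theta(\log\Nb/\Nb)^{2\tilde\theta}$ says that $\lambda\gtrsim\log\Nb/\Nb$, and hence gives (a). Their alternative hypothesis, $C_\phi<\infty$ and $\No\lesssim\Nb/\log\Nb$, gives (b). Their remaining conditions on $\Delta$, $\Nb$ and $B$, and their assumption $(A_3)$, are not needed.

(ii) Theorem~\ref{thm:oraclelevel} has the same threshold as Theorem 4.2 of HSL, and Theorem~\ref{thm:permlevel} asks for fewer permutations than their Theorem 4.6. HSL reject when $\stat\ge\qh$, and our power bound applies to that rule a fortiori. For the level, ties make the strict inequality necessary. If $n=m=2$, then $\stat^\pi$ takes at most three values, and the non-strict rule rejects with probability at least $\frac13$ under $H_0$.
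\end{remark}

For the rates, take $s\asymp m\asymp\Nb$ and restrict $\PP$ to pairs for which the stated bounds on $\lambda_i$ and $C_\phi$ hold uniformly. In (i) and (ii), implied constants do not depend on $\Nb$, $\alpha$, $\alpha_0$ or $B$.

\begin{corollary}[Polynomial and exponential decay]\label{cor:rates}
Fix $\delta$, and let $J$ be as in Theorem~\ref{thm:oracle} or \ref{thm:perm}. For large $\Nb$ and a suitable $\lambda$, the corresponding test has power at least $1-\delta$ on $\PP$ at the following separations.

\emph{(i)} If $\lambda_i\lesssim i^{-\beta}$ with $\beta>1$, then
\[
\Delta\asymp\max\big\{(J/\Nb)^{\frac{4\theta\beta}{4\theta\beta+1}},\ \Nb^{-2\theta}\big\}.
\]
If $C_\phi<\infty$, the second term may be replaced by $(\log\Nb/\Nb)^{2\theta\beta}$.

\emph{(ii)} If $\lambda_i\lesssim e^{-\tau i}$ with $\tau>0$, then
\[
\Delta\asymp\max\big\{J\sqrt{\log\Nb}/\Nb,\ \Nb^{-2\theta}\big\}.
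\]
If $C_\phi<\infty$, the second term may be omitted.

\emph{(iii)} Fix also $\alpha<1-\delta$ and $\alpha_0$, and suppose that some admissible $R$ attains the stated order of decay. Then the rate in \emph{(i)} is minimax optimal if $\theta\ge\frac12$, or if $C_\phi<\infty$ and $\theta>\frac1{4\beta}$. The rate in \emph{(ii)} is minimax optimal if $\theta\ge\frac12$ or $C_\phi<\infty$.
\end{corollary}

The term $\Nb^{-2\theta}$ improves on the term $(\log\Nb/\Nb)^{2\theta}$ of HSL. In particular, the upper and lower bounds now match at $\theta=\frac12$ under exponential decay.

\subsection{Adaptation}
Aggregation works as in HSL. Let $\Lambda=\{\lambda_L,2\lambda_L,\dots,\lambda_U\}$ be a dyadic grid and $\mathcal K$ a finite family of kernels. Run the permutation test for each element of $\Lambda\times\mathcal K$ with $\alpha_0=w\alpha/(|\Lambda||\mathcal K|)$, and reject if any of these tests does.

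\begin{corollary}[Separation boundary--adaptation]\label{cor:adapt}
The aggregated test has level $\alpha$ if $B+1\ge|\Lambda||\mathcal K|/((1-w)\alpha)$. Suppose the hypotheses of Theorem~\ref{thm:perm} hold for some $K\in\mathcal K$ and some $\lambda\in[\lambda_L,\lambda_U]$, with $12000$ in place of $6000$. Then the power is at least $1-\delta$.
\end{corollary}

If the grid spans the $\lambda$ of Corollary~\ref{cor:rates} and $|\Lambda|\lesssim\log\Nb$, the rates there hold with $J\lesssim\log|\mathcal K|+\log\log\Nb$ for fixed $\alpha$, $w$ and $\delta$.

\section{Discussion}
The event \eqref{eq:twosided} controls $\Sh$ from both sides in every direction. The test needs an upper bound in one direction only, and a lower bound only in the averaged sense of a trace. Asking for no more than this makes the proof elementary and removes the logarithm from condition (a). We have not revisited the separate results of HSL on the suboptimality of the unregularized MMD test and on computing $\stat$. Nor do we determine the minimax rate outside the ranges of Corollary~\ref{cor:rates}(iii).

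\section{Proofs}
The proofs use the four lemmas of Appendix~\ref{app}. The signal and the noise level are the following functions of $Z$:
\[
\zeta=\inner{Gv}{v},\qquad \sigma=\norm{G^{1/2}\Sigma G^{1/2}}_\HS .
\]
For a positive operator $A$ with bounded inverse, define
\[
\Phi(A)=\Tr\big[(\Sigma A^{-1})^2\big]=\norm{\Sigma^{1/2}A^{-1}\Sigma^{1/2}}_\HS^2=\norm{A^{-1/2}\Sigma A^{-1/2}}_\HS^2 .
\]
Inversion reverses $\preceq$, and the Hilbert--Schmidt norm is monotone on positive operators, so $\Phi$ is nonincreasing. Also $\Phi(\SL)=\Nt^2$ and $\Phi(G^{-1})=\sigma^2$. Hence $(A)$ gives
\begin{equation}\label{eq:reduce}
\zeta\ge c_g\inner{\SLh^{-1}v}{v},\qquad\sigma^2\le C_g^2\,\Phi(\SLh).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}}
Split $\{1,\dots,k^2\}$ into $k$ blocks of size $k$. Choose an index $i_j$ uniformly from the $j$th block, independently over $j$, and let $u=\sqrt{\Delta/k}\sum_j\tilde\phi_{i_j}$. Then $\E_Ru=0$, $\norm u_{L^2(R)}^2=\Delta$ and $\norm{\T^{-\theta}u}_{L^2(R)}\le\varrho$. We have $\tilde\phi_i(x)=\inner{\phi_i}{K_x-\mu_R}$, and the $\phi_i$ are orthogonal with $\norm{\phi_i}^2=1/\lambda_i$. Therefore
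\[
\norm u_\infty^2\le\min\{4\kappa\Delta/\lambda_{k^2},\ 4C_\phi^2k\Delta\}\le1,
\]
and $(P,Q)=((1+u)R,(1-u)R)$ belongs to $\PP$.

Let $\mathcal L$ be the density of the resulting mixture of $P^N\times Q^M$ with respect to $R^{\Nb}$, and put $x=\Nb\Delta/k\le\frac12$. If $u'$ is an independent copy of $u$, then $k\inner u{u'}_{L^2(R)}/\Delta$ is binomial with parameters $k$ and $1/k$. Thus
\[
\int\mathcal L^2\,dR^{\Nb}=\E\big(1+\inner u{u'}_{L^2(R)}\big)^{\Nb}\le\Big(1+\frac{e^x-1}k\Big)^k\le e^{2x}\le1+4x .
\]
By Cauchy--Schwarz, the mixture is within total variation distance $\sqrt x$ of the null law $R^{\Nb}$. The average Type-II error of a level-$\alpha$ test is therefore at least $1-\alpha-\sqrt x>\delta$.\qed

\subsection{Proof of Theorem~\ref{thm:oraclelevel}}
Take the event $\Omega$ of Lemma~\ref{lem:noise} with $\delta=\alpha$. Chebyshev's inequality given $Z$, Lemma~\ref{lem:var} and \eqref{eq:reduce} yield
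\[
\Prob_{H_0}\{\stat\ge\gamma\}\le\Prob(\Omega^c)+\frac4{\gamma^2}\Big(\frac1n+\frac1m\Big)^2\E[\sigma^2\one_\Omega]\le\frac\alpha{18}+\frac{4\cdot17}{72}\,\alpha=\alpha .
\]
This is the claim.\qed

\subsection{Proof of Theorems~\ref{thm:oracle} and \ref{thm:perm}}
We show that the statistic is likely to lie above, and the threshold below, the number $t=c_g\Delta/(14d)$. Put $\omega=\sqrt{17}\,C_g\Nt/(mt)$. By \eqref{eq:sep}, $\omega\le1/(96DJ)$.

Lemmas~\ref{lem:noise} and \ref{lem:signal} together with \eqref{eq:reduce} give an event $\mathcal E$, determined by $Z$, such that
\[
\Prob(\mathcal E^c)\le\delta/9,\qquad\zeta\ge2t\ \text{ on }\mathcal E,\qquad\E\big[(\sigma/(mt))^2\one_{\mathcal E}\big]\le\omega^2 .
\]
On $\mathcal E$, Chebyshev's inequality and Lemma~\ref{lem:var} give
\[
\Prob\{\stat\le t\mid Z\}\le\frac{4\Var(\stat\mid Z)}{\zeta^2}\le16\,\frac{\sigma}{mt}+16\Big(\frac\sigma{mt}\Big)^2 .
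\]
Since $\omega\le\delta/96$, it follows that $\Prob(\mathcal E\cap\{\stat\le t\})\le16\omega+16\omega^2\le\delta/3$.

For the Oracle test, $\gamma\le5\omega t/\sqrt\alpha\le t$. For the permutation test, Lemma~\ref{lem:perm} gives
\[
\Prob(\mathcal E\cap\{\qh>t\})\le\big(56D\omega\log(8/\alpha_0)\big)^2\le\delta/2 .
\]
In both cases the Type-II error is at most $\delta/9+\delta/3+\delta/2<\delta$.\qed

\subsection{Proof of Theorem~\ref{thm:permlevel}}
This is the usual rank argument \citep[cf.][]{RW}. Under $H_0$, the $B+1$ numbers $\stat,\stat^{\pi_1},\dots,\stat^{\pi_B}$ are exchangeable. Call one of them extreme if at most $\alpha_0B$ of the others are at least as large. Considering the smallest extreme one shows that at most $\alpha_0B+1$ are extreme. Rejection implies that $\stat$ is extreme, so it has probability at most $(\alpha_0B+1)/(B+1)$.\qed

\subsection{Proof of Corollaries~\ref{cor:rates} and \ref{cor:adapt}}
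With $d=1$, condition \eqref{eq:sep} reads $\Delta\gtrsim\max\{\lambda^{2\theta},J\Nt/\Nb\}$. Comparison with an integral gives $\Nt^2\le\No\lesssim\lambda^{-1/\beta}$ in (i), and $\Nt^2\le\No\lesssim\log(e+1/\lambda)$ in (ii). Take, respectively,
\[
\lambda=\max\big\{(J/\Nb)^{\frac{2\beta}{4\theta\beta+1}},\lambda_*\big\}\qquad\text{and}\qquad
\lambda=\max\big\{\Nb^{-\frac1{2\theta}},\lambda_*\big\},
\]
where $\lambda_*$ is chosen to ensure $(S_\delta)$. For (a), a large multiple of $1/\Nb$ suffices. For (b), a large multiple of $(\log\Nb/\Nb)^\beta$ suffices in (i), and $\lambda_*=0$ suffices in (ii) once $\Nb$ is large. Substitution proves (i) and (ii).

For (iii), apply Theorem~\ref{thm:lower} with $\Delta$ a small multiple of $k/\Nb$. Under polynomial decay, take $k\asymp\Nb^{1/(4\theta\beta+1)}$. Then $k/\Nb\asymp\lambda_{k^2}^{2\theta}\asymp k^{-4\theta\beta}$, which is $\lesssim\lambda_{k^2}$ if $\theta\ge\frac12$ and $\lesssim1/k$ if $\theta\ge\frac1{4\beta}$. Under exponential decay, take $k=\lfloor c\sqrt{\log\Nb}\rfloor$, with $c$ so small that $\min\{\lambda_{k^2},\lambda_{k^2}^{2\theta}\}\gtrsim\Nb^{-1/2}$. In the stated ranges of $\theta$, the rates in (i) and (ii) have the order of $k/\Nb$.

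In Corollary~\ref{cor:adapt}, the level follows from Theorem~\ref{thm:permlevel} and a union bound. The grid contains a point of $[\lambda,2\lambda]$. Since $\No$ and $\Nt$ decrease in $\lambda$, Theorem~\ref{thm:perm} applies at that point with $2d$ in place of $d$.\qed

\begin{thebibliography}{11}

\bibitem[Batson et~al.(2012)Batson, Spielman, and Srivastava]{BSS}
J.~Batson, D.~A. Spielman, and N.~Srivastava.
\newblock Twice-Ramanujan sparsifiers.
\newblock \emph{SIAM Journal on Computing}, 41(6):1704--1721, 2012.

\bibitem[Gretton et~al.(2012)Gretton, Borgwardt, Rasch, Sch\"olkopf, and Smola]{Gretton}
A.~Gretton, K.~M. Borgwardt, M.~J. Rasch, B.~Sch\"olkopf, and A.~Smola.
\newblock A kernel two-sample test.
\newblock \emph{Journal of Machine Learning Research}, 13:723--773, 2012.

\bibitem[Hagrass and Sriperumbudur(2026)]{HS}
O.~Hagrass and B.~K. Sriperumbudur.
\newblock Regularization vs.\ convolution in kernel-based hypothesis testing.
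\newblock arXiv:2611.06778, 2026.

\bibitem[Hagrass et~al.(2024)Hagrass, Sriperumbudur, and Li]{HSL}
O.~Hagrass, B.~K. Sriperumbudur, and B.~Li.
\newblock Spectral regularized kernel two-sample tests.
\newblock \emph{The Annals of Statistics}, 52(3):1076--1101, 2024.
\newblock Results are numbered as in arXiv:2212.09201.

\bibitem[Ingster(1987)]{Ingster}
Y.~I. Ingster.
\newblock Minimax testing of nonparametric hypotheses on a distribution density in the $L_p$ metrics.
\newblock \emph{Theory of Probability \& Its Applications}, 31(2):333--337, 1987.

\bibitem[Kim et~al.(2022)Kim, Balakrishnan, and Wasserman]{KBW}
I.~Kim, S.~Balakrishnan, and L.~Wasserman.
\newblock Minimax optimality of permutation tests.
\newblock \emph{The Annals of Statistics}, 50(1):225--251, 2022.

\bibitem[Li and Yuan(2026)]{LY}
T.~Li and M.~Yuan.
\newblock Minimax optimality of the moderated MMD and empirical moderated MMD based two-sample test.
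\newblock arXiv:2612.09468, 2026.

\bibitem[Mourtada and Rosasco(2022)]{MR}
J.~Mourtada and L.~Rosasco.
\newblock An elementary analysis of ridge regression with random design.
\newblock arXiv:2203.08564, 2022.

\bibitem[Romano and Wolf(2005)]{RW}
J.~P. Romano and M.~Wolf.
\newblock Exact and approximate stepdown methods for multiple hypothesis testing.
\newblock \emph{Journal of the American Statistical Association}, 100(469):94--108, 2005.

\bibitem[Sriperumbudur and Sterge(2022)]{SS}
B.~K. Sriperumbudur and N.~Sterge.
\newblock Approximate kernel PCA: Computational versus statistical trade-off.
\newblock \emph{The Annals of Statistics}, 50(5):2713--2736, 2022.

\bibitem[Srivastava and Vershynin(2013)]{SV}
N.~Srivastava and R.~Vershynin.
\newblock Covariance estimation for distributions with $2+\varepsilon$ moments.
\newblock \emph{The Annals of Probability}, 41(5):3081--3111, 2013.

\end{thebibliography}

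\appendix
\section{Technical results}\label{app}
Let $L=\min\{\kappa/\lambda,\,C_\phi^2\No\}$. Almost surely,
\begin{equation}\label{eq:lev}
\norm{\SL^{-1/2}(K_{Z_1}-K_{Z_2})}^2\le4L .
\end{equation}
The bound $4\kappa/\lambda$ is immediate. For the other bound, note that $K_{Z_1}-K_{Z_2}$ has second moment operator $2\Sigma$, so it lies in $(\ker\Sigma)^\perp$ almost surely. The left side then equals $\sum_i\frac{\lambda_i}{\lambda_i+\lambda}(\phi_i(Z_1)-\phi_i(Z_2))^2\le4C_\phi^2\No$.

\begin{lemma}[Noise]\label{lem:noise}
Suppose that $s\lambda\ge18\kappa$ (Case I) or that part \emph{(b)} of $(S_\delta)$ holds (Case II). Then there is an event $\Omega$, determined by $Z$, such that
\[
\Prob(\Omega^c)\le\delta/18\qquad\text{and}\qquad\E[\Phi(\SLh)\one_\Omega]\le17\Nt^2 .
\]
\end{lemma}

\begin{proof}
Let $r=\lfloor s/2\rfloor\ge s/3$, and put $x_j=(K_{Z_{2j-1}}-K_{Z_{2j}})/(2\sqrt r)$ for $j\le r$. These vectors are i.i.d.\ with $\E[x_j\otimes x_j]=\Sigma/(2r)$. Minimizing over $c$ separately for each pair in \eqref{eq:cov}, and using $s-1\le2r$, shows that $\sum_jx_j\otimes x_j\preceq\Sh$. For a number $\epsilon\in[0,1]$ chosen below, define
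\[
A_k=\lambda I+\epsilon\Sigma+\sum_{j\le k}x_j\otimes x_j,\qquad\Phi_k=\E\Phi(A_k),\qquad\tau_k=\Nt/\sqrt{\Phi_k}.
\]
The sequence $\tau_k$ is nondecreasing. We will show that $\tau_r\ge\frac14$.

\smallskip\noindent\emph{One update.}
Fix $k<r$. Put $S=A_k^{-1/2}\Sigma A_k^{-1/2}$ and $y=A_k^{-1/2}x_{k+1}$, and let
\[
a=\norm y^2,\qquad b=\inner{Sy}y,\qquad c=\norm{Sy}^2,\qquad h=\inner{S(I+S)^{-2}y}y .
\]
By the Sherman--Morrison formula, $A_{k+1}^{-1}=A_k^{-1/2}\big(I-\frac{y\otimes y}{1+a}\big)A_k^{-1/2}$. Since $b^2\le ac$,
\begin{equation}\label{eq:drop}
\Phi(A_k)-\Phi(A_{k+1})=\frac{2c}{1+a}-\frac{b^2}{(1+a)^2}\ge\frac{2c}{1+2a}\ge2\xi-2b,\qquad\xi:=\frac{b+c}{1+2a}.
\end{equation}
We claim that
\begin{equation}\label{eq:point}
b^2\le\xi\,\big(p\sqrt{bh}+qb\big),\qquad\text{where }(p,q)=\begin{cases}(4/3,\,0)&\text{in Case I},\\(1,\,2L/r)&\text{in Case II}.\end{cases}
\end{equation}
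H\"older's inequality in an eigenbasis of $S$ gives $b\le(b+c)^{2/3}h^{1/3}$, that is, $b^2\le(b+c)\sqrt{bh}$. In Case I this proves \eqref{eq:point}, because $a\le\kappa/(r\lambda)\le\frac16$. In Case II, Cauchy--Schwarz, \eqref{eq:lev} and $\lambda A_k^{-1}\preceq I$ give
\[
a^2=\inner{x_{k+1}}{A_k^{-1/2}y}^2\le\frac Lr\,\norm{\SL^{1/2}A_k^{-1/2}y}^2\le\frac Lr\,(b+a).
\]
Multiplying by $b/a$ (there is nothing to prove if $a=0$) and using $b^2\le ac$, we get $ab\le\frac Lr(b+c)$. Hence $(1+2a)b^2\le(b+c)(\sqrt{bh}+2Lb/r)$, which is \eqref{eq:point}.

\smallskip\noindent\emph{Summing the updates.}
Since $\E[y\otimes y\mid A_k]=S/(2r)$ and $A_k+\Sigma\succeq\SL$,
\[
\E b=\frac{\Phi_k}{2r},\qquad\E h=\frac{\E\Tr[S^2(I+S)^{-2}]}{2r}=\frac{\E\Phi(A_k+\Sigma)}{2r}\le\frac{\Nt^2}{2r}=\tau_k^2\,\E b .
\]
Applying Cauchy--Schwarz twice to \eqref{eq:point} gives $(\E b)^2\le\E\xi\cdot(p\tau_k+q)\,\E b$. With \eqref{eq:drop}, this yields
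\[
2\log\frac{\tau_{k+1}}{\tau_k}\ge\frac{\Phi_k-\Phi_{k+1}}{\Phi_k}\ge\frac1r\Big(\frac1{p\tau_k+q}-1\Big).
\]
Multiply by $p\tau_k+q$, and use $\tau_k\log(\tau_{k+1}/\tau_k)\le\tau_{k+1}-\tau_k$ and $\tau_k\le\tau_r$:
\[
2p(\tau_{k+1}-\tau_k)+2q\log\frac{\tau_{k+1}}{\tau_k}\ge\frac{1-p\tau_r-q}r .
\]
The left side telescopes. Summing over $k<r$, we obtain
\begin{equation}\label{eq:tele}
3p\tau_r+q\Big(1+2\log\frac{\tau_r}{\tau_0}\Big)\ge1 .
\end{equation}

\smallskip\noindent\emph{Case I.}
Take $\epsilon=0$. Then \eqref{eq:tele} says that $\tau_r\ge\frac14$. As $A_r\preceq\SLh$, we get $\E\Phi(\SLh)\le16\Nt^2$, and $\Omega$ can be the whole space.

\smallskip\noindent\emph{Case II.}
Let $z=\max\{12,24\No\}/\delta\ge12$ and take $\epsilon=z^{-5/2}$. Since $A_0\succeq\epsilon\SL$, we have $\tau_0\ge\epsilon$, so $2q\log(1/\tau_0)\le30L\log(z)/s\le\frac14$. If $\tau_r<\frac14$, then $1+2\log\tau_r<0$, and the left side of \eqref{eq:tele} is less than $\frac34+\frac14$. Hence $\tau_r\ge\frac14$, that is, $\E\Phi(A_r)\le16\Nt^2$.

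It remains to remove $\epsilon\Sigma$. Let $\Omega=\{\Phi(A_r)\le(34\epsilon)^{-2}\}$. By Markov's inequality and $\Nt^2\le\delta z/24$,
\[
\Prob(\Omega^c)\le136^2\epsilon^2\Nt^2\le\frac{136^2\,\delta}{24z^4}\le\frac\delta{18}.
\]
On $\Omega$ we have $\epsilon\Sigma\preceq A_r/34$, so $\SLh\succeq A_r-\epsilon\Sigma\succeq\frac{33}{34}A_r$. The lemma follows because $16(34/33)^2<17$.
\end{proof}

\begin{lemma}[Signal]\label{lem:signal}
Let $(P,Q)\in\PP$, and suppose that $(S_\delta)$ and the first half of \eqref{eq:sep} hold. Then $\inner{\SLh^{-1}v}v\ge\Delta/(7d)$ with probability at least $1-\delta/18$.
\end{lemma}

\begin{proof}
Let $f=\SL^{-1}v$, $\eta=\inner fv=\inner{\SL f}f$ and $u_i=\inner u{\tilde\phi_i}_{L^2(R)}$. Since $v=2\id^*u$,
\[
\eta=4\sum_i\frac{\lambda_iu_i^2}{\lambda_i+\lambda}\ge\frac2d\sum_{\lambda_i\ge\lambda/d}u_i^2\ge\frac2d\big(\Delta-\varrho^2(\lambda/d)^{2\theta}\big)\ge\frac\Delta d .
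\]
The variables $T_i=(f(Z_i)-\E_Rf)^2/\eta$ are i.i.d.\ with mean at most $1$. They lie in $[0,4L]$, because $|f(Z_1)-f(Z_2)|^2\le4L\eta$ almost surely by \eqref{eq:lev}. Apply Markov's inequality to $\exp(\sum_iT_i/(4L))$, using $e^x\le1+2x$ on $[0,1]$:
\[
\Prob\Big\{\sum_iT_i>3s\Big\}\le e^{-3s/(4L)}\Big(1+\frac1{2L}\Big)^s\le e^{-s/(4L)}\le\frac\delta{18}.
\]
The last step holds because either part of $(S_\delta)$ gives $s\ge18L\log(e/\delta)$. Outside this event, \eqref{eq:cov} gives $\inner{\SLh f}f\le\frac{3s}{s-1}\eta+\lambda\norm f^2\le7\eta$. By Cauchy--Schwarz, $\eta^2=\inner fv^2\le7\eta\,\inner{\SLh^{-1}v}v$.
\end{proof}

\begin{lemma}[Variance]\label{lem:var}
We have $\E[\stat\mid Z]=\zeta$ and $\Var(\stat\mid Z)\le8\sigma\zeta/m+16\sigma^2/m^2$. If $P=Q$, then $\zeta=0$ and $\Var(\stat\mid Z)\le4\sigma^2(1/n+1/m)^2$.
\end{lemma}

\begin{proof}
Condition on $Z$. Let $a_i$ and $b_j$ be the centered versions of $\psi(X_i)$ and $\psi(Y_j)$, with covariance operators $V_P$ and $V_Q$. Put $V=G^{1/2}\Sigma G^{1/2}$ and $\bar v=G^{1/2}v$, so that $\norm V_\HS=\sigma$ and $\norm{\bar v}^2=\zeta$. Then $V_P+V_Q\preceq\int\psi\otimes\psi\,d(P+Q)=2V$, and
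\[
\stat-\zeta=\frac2n\sum_i\inner{a_i}{\bar v}-\frac2m\sum_j\inner{b_j}{\bar v}+\frac{\sum_{i\ne j}\inner{a_i}{a_j}}{n(n-1)}+\frac{\sum_{i\ne j}\inner{b_i}{b_j}}{m(m-1)}-\frac2{nm}\sum_{i,j}\inner{a_i}{b_j}.
\]
All summands have mean zero, and those involving different sets of observations are uncorrelated. With $V'=V_P/n+V_Q/m$, the variance is therefore
\[
4\inner{V'\bar v}{\bar v}+\frac{2\Tr V_P^2}{n(n-1)}+\frac{2\Tr V_Q^2}{m(m-1)}+\frac{4\Tr(V_PV_Q)}{nm}\le4\inner{V'\bar v}{\bar v}+4\norm{V'}_\HS^2 .
\]
In general $V'\preceq2V/m$. If $P=Q$, then $\bar v=0$ and $V'=(1/n+1/m)V$.
\end{proof}

\begin{lemma}[Permutation threshold]\label{lem:perm}
For all $B\ge1$ and $t>0$,
\[
\Prob\{\qh>t\mid Z\}\le\Big(\frac{56D\sigma\log(8/\alpha_0)}{mt}\Big)^2 .
\]
\end{lemma}

\begin{proof}
Define $F\ge0$ by $F^2=\frac4{m^2(m-1)^2}\sum_{k\ne l}\inner{\psi(U_k)}{\psi(U_l)}^2$. We have $nP+mQ\le2nR$ and $\iint\inner{\psi(x)}{\psi(x')}^2\,dR(x)\,dR(x')=\sigma^2$. Hence
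\begin{equation}\label{eq:F}
\E[F^2\mid Z]\le\frac{16n^2\sigma^2}{m^2(m-1)^2}\le\Big(\frac{8D\sigma}m\Big)^2 .
\end{equation}
Now condition on all the data. If $F=0$, every permuted statistic vanishes, so assume $F>0$. For a uniform permutation $\pi$, let $H$ be the symmetric $m\times m$ matrix with zero diagonal and
\[
H_{ij}=\frac{\big\langle\psi(U_{\pi(i)})-\psi(U_{\pi(n+i)}),\,\psi(U_{\pi(j)})-\psi(U_{\pi(n+j)})\big\rangle}{m(m-1)},\qquad i\ne j .
\]
Expanding each entry into four terms shows that $\norm H_\HS\le F$. Moreover, $\stat^\pi$ is the conditional mean of $\sum_{i,j}H_{ij}$ given the set $\{\pi(1),\dots,\pi(n)\}$.

Let $g\in\mathbb R^m$ be an independent standard Gaussian vector, with sign vector $\epsilon$. Swapping $\pi(i)$ and $\pi(n+i)$ whenever $\epsilon_i=-1$ preserves the law of $\pi$. So $\sum_{i,j}H_{ij}$ has the same law as $\epsilon^\top H\epsilon=c_0^{-1}\E[g^\top Hg\mid\epsilon,\pi]$, where $c_0=(\E|g_1|)^2>\frac47$. The eigenvalues $\nu_j$ of $2H/(7c_0F)$ satisfy $\sum_j\nu_j=0$ and $\sum_j\nu_j^2\le\frac14$. Two applications of Jensen's inequality give
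\[
\E\exp\frac{\stat^\pi}{7F}\le\E\exp\frac{g^\top Hg}{7c_0F}=\E\prod_j(1-\nu_j)^{-1/2}\le\E\exp\sum_j\frac{\nu_j+\nu_j^2}2\le2 .
\]
Thus each permuted statistic exceeds $t$ with probability at most $2e^{-x}$, where $x=t/(7F)$. If $\qh>t$, then more than a fraction $\alpha_0$ of them exceed $t$. By Markov's inequality, this has conditional probability at most
\[
\min\Big\{1,\frac{2e^{-x}}{\alpha_0}\Big\}\le\frac{\log^2(8/\alpha_0)}{x^2}.
\]
The last bound is trivial for $x\le\log(8/\alpha_0)$, and holds for larger $x$ because $x^2e^{-x}$ decreases on $[2,\infty)$. Taking expectations given $Z$ and using \eqref{eq:F} completes the proof.
\end{proof}

\end{document}
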